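\documentclass[11pt,letterpaper]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mult}{mult}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Dcc}{\mathsf{D}^{\mathrm{cc}}}
\newcommand{\Dxor}{\mathsf{D}_{\oplus}}
\newcommand{\Dlin}{\mathsf{D}_{\mathrm{lin}}}
\newcommand{\eps}{\varepsilon}
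\newcommand{\T}{\mathsf{T}}

\title{\bf Protocols of Cost $\widetilde O(d^{3}\log\rank)$\\
for Polynomials of Degree $d$ in Characteristic $p>d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P(x,y)$ be a polynomial of degree $d$ over a prime field $\F_p$ with $p>d$, in any
number of variables. Let $F$ be the Boolean matrix that records whether $P(x,y)=u+v$,
where Alice holds $(x,u)$ and Bob holds $(y,v)$, and let $\rho$ be its real rank. We show
that
\[
  \Dcc(F)=O(d^{3}\log\rho\,\log\log\rho).
\]
The log-rank conjecture therefore holds for these matrices up to polylogarithmic degree.
The bounds of Tsang, Wong, Xie and Zhang (2013) and of Zhang (2026), which concern $p=2$,
are at least exponential in the degree and need $P$ to depend only on $x+y$. When $P$ does
depend only on $x+y$, we remove the degree altogether: $\Dcc(F)=O(\log^3\rho)$ for all
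$d\le\sqrt p$. In characteristic two we prove the conjecture for the $\mathrm{XOR}$
functions given by traces of $d$-linear forms over $\F_q$, for every $d\le q$. The main
tool is a formula that expresses $P$ as a critical value over as many parameters as twice
the rank of its mixed Hessian. The players find the critical point by Hensel lifting. The
general conjecture and its $\mathrm{XOR}$ case remain open.
\end{abstract}

\section{Introduction}

In the two-party model of communication, Alice knows a row of a matrix $F$, Bob knows a
column, and they must both learn the entry at which the two meet. The least number of bits
that a deterministic protocol needs in the worst case is denoted by $\Dcc(F)$. A central
question is whether this quantity is governed by the rank of $F$.

\subsection{The log-rank conjecture and polynomial matrices}

Every Boolean matrix satisfies $\log\rank(F)\le\Dcc(F)$, with the rank taken over the
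reals~\cite{MS82}. Lov\'asz and Saks proposed that this bound is never far from the truth.

\begin{conjecture}[log-rank conjecture~\cite{LS88}]\label{conj:logrank}
$\Dcc(F)\le\mathrm{polylog}(\rank(F))$ for every Boolean matrix $F$.
\end{conjecture}

Lovett~\cite{Lov16} obtained an upper bound of order $\sqrt{\rank(F)}\log\rank(F)$, and
Sudakov and Tomon~\cite{ST} removed the logarithm. The exponent in the conjecture must be
at least two; see Pabbaraju~\cite{Pab26} for the sharpest form of this separation.

The most studied special case is that of $\mathrm{XOR}$ functions $F(x,y)=f(x+y)$, where
$f\colon\F_2^n\to\{-1,1\}$. Here the rank is the number $s(f)$ of nonzero Fourier
coefficients, and $\Dcc(F)$ is polynomially related to the parity decision tree depth
$\Dxor(f)$~\cite{HHL18}.

We consider matrices defined by an arbitrary polynomial in the inputs of the two players.

\begin{definition}\label{def:F}
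Let $p$ be a prime, let $P\in\F_p[x_1,\dots,x_m,y_1,\dots,y_n]$, and let
$\phi\colon\F_p\to\{0,1\}$ be nonconstant. The \emph{polynomial matrix} $F_{P,\phi}$ has
rows $(x,u)\in\F_p^m\times\F_p$, columns $(y,v)\in\F_p^n\times\F_p$, and entries
\[
  F_{P,\phi}\bigl((x,u),(y,v)\bigr)=\phi\bigl(P(x,y)-u-v\bigr).
\]
We call $P$ a \emph{sum function} if $P(x,y)=g(x+y)$ for some polynomial $g$.
\end{definition}

When $\phi$ is the indicator of zero, this is the incidence matrix of the hypersurface
$P(x,y)=u+v$. When $p=2$, it is the matrix of $P$ itself, up to duplicating and
complementing rows and columns. In that case every Boolean matrix arises, and the sum
functions give the $\mathrm{XOR}$ functions. For every $p$ and $\phi$,
\begin{equation}\label{eq:rho}
  \rho:=\rank(F_{P,\phi})=1+(p-1)r,\qquad\text{where }
  r:=\rank_\C\bigl(\omega^{P(x,y)}\bigr)_{x,y}\text{ and }\omega=e^{2\pi i/p}
\end{equation}
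(Lemma~\ref{lem:rho}). In particular $\rho\ge p$ and $\rho\ge r$.

\subsection{Degree as a parameter}

Tsang, Wong, Xie and Zhang~\cite{TWXZ13} settled the conjecture for $\mathrm{XOR}$
functions of constant $\F_2$-degree $d$, with a protocol of cost
$O(2^{d^2/2}\log^{d-2}\|\widehat f\|_1)$. Their bound was recently improved as follows.

\begin{theorem}[Zhang~\cite{Zha26}]\label{thm:zhang}
If $f\colon\F_2^n\to\{-1,1\}$ has $\F_2$-degree $d\ge2$, then
$\Dxor(f)=O(4^d\log\|\widehat f\|_1)=O(4^d\log s(f))$.
\end{theorem}

This covers degrees up to $O(\log\log s(f))$, whereas the degree can be as large as
$\log s(f)$. Zhang asks whether $4^d$ can be lowered to $2^d$ or beyond; the factor $2^d$
is attained by his exact quantum protocol~\cite{Zha14}. A polynomial dependence on $d$
would prove the conjecture for all $\mathrm{XOR}$ functions.

The method behind Theorem~\ref{thm:zhang} has two limitations. It takes $d-2$ finite
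differences, so it evaluates the function on a cube with $2^{d-2}$ vertices, and this is
exponential over any field. It also restricts the function to affine subspaces, which
players can do only for a sum function. We overcome both limitations when the
characteristic exceeds the degree.

\subsection{Our results}

All implied constants below are absolute. In particular, they do not depend on $p$ or on
the number of variables.

\begin{theorem}[Main theorem]\label{thm:main}
Let $2\le d<p$, let $P\in\F_p[x,y]$ have degree at most $d$, and let $F=F_{P,\phi}$ have
rank $\rho$. Then
\[
  \Dcc(F)=O(d^3\log\rho\,\log\log\rho).
\]
If $p\ge2d$, the factor $d^3$ can be replaced by $d^2$. If $p\ge(2d\log\rho)^2$, then
$\Dcc(F)=O(d\log\rho)$.
\end{theorem}

\begin{corollary}\label{cor:range}
Conjecture~\ref{conj:logrank} holds for all polynomial matrices of degree $d<p$ with
$d\le\mathrm{polylog}(\rho)$.
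\end{corollary}

For sum functions we need no relation between the degree and the rank. In the next theorem
the degree may be a fixed power of $\rho$.

\begin{theorem}[Sum functions]\label{thm:sum}
In the setting of Theorem~\ref{thm:main}, suppose that $P$ is a sum function.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
  \item If $d\le\sqrt p$, then $\Dcc(F)=O(\log^3\rho)$.
  \item If $d\le p^{1-\eps}$ with $0<\eps<1$, then
        $\Dcc(F)=O\bigl((1+\log\rho)^{1+3/\eps}\bigr)$.
  \item If $p\ge(2d\log\rho)^2$, then $\Dcc(F)=O(\log^2\rho)$.
\end{enumerate}
In each case the protocol simulates a decision tree that queries linear forms over $\F_p$.
\end{theorem}

In characteristic two, a large field can take the place of a large characteristic for the
following class. A polynomial on $V_1\oplus\dots\oplus V_d$ is \emph{multi-affine} if each
of its monomials contains at most one variable from each block $V_i$.

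\begin{theorem}[$\mathrm{XOR}$ functions]\label{thm:xor}
Let $q=2^k$ and $d\ge2$. Let $P$ be a multi-affine polynomial over $\F_q$ in $d$ blocks,
and let $f=(-1)^{\Tr P}$, where $\Tr\colon\F_q\to\F_2$ is the trace. Then
\[
  \Dxor(f)\le1+d^3\Bigl(\frac q{q-1}\Bigr)^{d-2}\log\|\widehat f\|_1 .
\]
If $\deg P=d\le q$, then $\Dxor(f)=O(d^3\log\|\widehat f\|_1)=O(\log^4s(f))$.
\end{theorem}

These functions have $\F_2$-degree exactly $d$ when $\deg P=d$, so Theorem~\ref{thm:zhang}
gives only $O(4^d\log\|\widehat f\|_1)$ for them.

Theorem~\ref{thm:main} follows from a statement that does not mention matrix rank. Let
$R=R(P)$ be the rank of the \emph{mixed Hessian}
$P_{xy}=(\partial^2P/\partial x_i\partial y_j)_{i,j}$ over $\F_p(x,y)$. Write $\Dcc(P)$ for
the cost of computing the value $P(x,y)\in\F_p$.

\begin{theorem}\label{thm:hessian}
If $\deg P\le d$ and $2\le d<p$, then
$\Dcc(P)\le(dR+2)\,\lceil\log(p(dR+1))\rceil$.
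\end{theorem}

Abelson~\cite{Abe80} showed that the rank of the mixed Hessian is a lower bound on the
number of real messages needed to compute a smooth function; see also~\cite{LT93}.
Theorem~\ref{thm:hessian} is a converse for polynomials over finite fields, with a loss of
about $d$.

Our results do not settle Conjecture~\ref{conj:logrank} or its $\mathrm{XOR}$ case. Nor do
they improve Theorem~\ref{thm:zhang} for an arbitrary Boolean function of degree $d$.
Subsection~\ref{sec:range} identifies where the argument fails in small characteristic.

\subsection{Techniques}

The first two steps bound $R$ in terms of the rank. The last two build a protocol from a
bound on $R$.

\paragraph{Step 1: interpolation on a line (Subsection~\ref{sec:step1}).}
The mixed Hessian at a point can be read off from $d-1$ values of $P$ on a line. Such
interpolation is familiar from random self-reduction~\cite{BF90}. It replaces the cube
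used in~\cite{TWXZ13,Zha26}. Together with a multiplicity argument as in~\cite{MZ26,Zha26},
it gives $R\le d^2\log_pr$.

\paragraph{Step 2: powers of $P$ (Subsection~\ref{sec:step2}).}
If $jd<p$, then the coefficient matrix of $(P-u-v)^j$ has rank at most $\rho$ over $\F_p$.
Its lowest-order part at a suitable point has rank $\binom{R+j-1}{j}$. For large $p$ this
gives $R=O(\log_p\rho)$, with no dependence on $d$.

\paragraph{Step 3: a critical-value formula (Subsection~\ref{sec:step3}).}
A matrix of rank $R$ is determined by $R$ suitable rows and $R$ suitable columns. We prove
a nonlinear analogue. Let $Q$ be $P$ in normalised coordinates. Up to order $p$,
\[
  Q(x,y)=Q(x,b)+Q(a,y)-Q(a,b),
\]
where $a$ and $b$ range over two fixed $R$-dimensional subspaces and are chosen to make the
right-hand side stationary. Both sides satisfy the same Schur-complement differential
equation and have the same boundary values, which forces them to agree.

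\paragraph{Step 4: Hensel lifting (Subsection~\ref{sec:step4}).}
The players replace their inputs by $tx$ and $ty$ and compute the critical point as a power
series in $t$. Alice can compute each coefficient of $a$ from the earlier coefficients of
$a$ and $b$, and Bob can do the same for $b$. Since $Q$ has degree at most $d$, the first
$\lfloor d/2\rfloor$ coefficients suffice. Recovering a polynomial from a truncated series
in this way is a device of Strassen~\cite{Str73} and Kaltofen~\cite{Kal89}.

\paragraph{Sum functions.}
Here the kernel of the Hessian supplies an affine subspace on which the polynomial is
affine. In characteristic zero this is the classical linearity of the fibres of the polar
map; see~\cite{CRS08}. Our proof adapts the Schur-complement argument of~\cite{Zha26}, and
we use the descent argument of the same paper. The folding argument of~\cite{TWXZ13} then
halves the sparsity in each round, so the number of rounds does not depend on $d$.

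\subsection{Organisation}

Section~\ref{sec:prelim} contains notation and standard facts.
Section~\ref{sec:main} carries out the four steps and proves Theorems~\ref{thm:main}
and~\ref{thm:hessian}. Section~\ref{sec:trees} proves Theorems~\ref{thm:sum}
and~\ref{thm:xor} and discusses the limits of the method.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for $\log_2$. Derivatives of polynomials and power series are formal, and
subscripts denote vectors or matrices of partial derivatives. The derivative in a constant
direction $u$ is $\partial_u$.

\subsection{Algebraic notation and basic facts}

The \emph{generic rank} of a matrix over $K[z]$ or $K[[z]]$ is its rank over the field of
fractions. A point at which a polynomial matrix attains its generic rank is called
\emph{regular}. If the generic rank is $R$ and the entries have degree at most $e$, then
some $R\times R$ minor is a nonzero polynomial of degree at most $eR$. Hence a regular
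point exists over every extension of $K$ with more than $eR$ elements.

We write $\mm$ for the ideal of power series with zero constant term. A square matrix of
power series is invertible if its constant term is invertible.

\begin{fact}[Schur complement]\label{fact:schur}
If $\left(\begin{smallmatrix}A&B\\C&E\end{smallmatrix}\right)$ has rank $R$ over a field
and $A$ is an invertible $R\times R$ block, then $E=CA^{-1}B$.
\end{fact}

The next lemma is proved in the same way as the comparison for multilinear matrices
in~\cite{MZ26} and~\cite[Appendix~A]{Zha26}.

\begin{lemma}[Rank comparison]\label{lem:compare}
Let $N$ be a matrix over $K[z_1,\dots,z_n]$ with generic rank $R$ and entries of degree at
most $e$. For every finite nonempty $S\subseteq K$ there is a point $z\in S^n$ with
$\rank N(z)\ge(1-e/|S|)R$.
\end{lemma}

\begin{proof}
Let $\mult_zZ$ be the least degree of a monomial in $Z(z+w)$, regarded as a polynomial in
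$w$. Dvir, Kopparty, Saraf and Sudan~\cite{DKSS13} proved that the average of $\mult_zZ$
over $z\in S^n$ is at most $\deg Z/|S|$ for every nonzero polynomial $Z$.

Assume $R\ge1$, and take $Z$ to be the determinant of an $R\times R$ submatrix with
$Z\ne0$. Then $\deg Z\le eR$. Fix $z$. After constant invertible row operations, at least
$R-\rank N(z)$ rows of this submatrix vanish at $z$. Therefore
$\mult_zZ\ge R-\rank N(z)$, and averaging over $z$ proves the lemma.
\end{proof}

\subsection{The rank of a polynomial matrix}

Write $M_P=(\omega^{P(x,y)})_{x,y}$, so that $r=\rank_\C M_P$. For $c\in\F_p^*$, the matrix
$M_{cP}$ is the image of $M_P$ under the automorphism $\omega\mapsto\omega^c$ of
$\Q(\omega)$. Thus
\begin{equation}\label{eq:galois}
  \rank_\C M_{cP}=r\quad\text{for }c\ne0,\qquad\rank_\C M_0=1.
\end{equation}

\begin{lemma}\label{lem:rho}
For every nonconstant $\phi\colon\F_p\to\{0,1\}$, the rank of $F_{P,\phi}$ is $1+(p-1)r$.
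\end{lemma}

\begin{proof}
Expand $\phi(z)=\sum_c\widehat\phi(c)\omega^{cz}$. The coefficient $\widehat\phi(0)$ is
positive. The other coefficients are nonzero, because every rational linear relation among
$1,\omega,\dots,\omega^{p-1}$ is a multiple of their sum. The Fourier transform in $u$ and
$v$ turns $F_{P,\phi}$ into a block-diagonal matrix whose blocks are nonzero multiples of
the matrices $M_{cP}$, $c\in\F_p$. Now apply~\eqref{eq:galois}.
\end{proof}

Once the players know $P(x,y)$, Alice can send $u$ and Bob can announce the entry. Hence
\begin{equation}\label{eq:F-from-P}
  \Dcc(F_{P,\phi})\le\Dcc(P)+\lceil\log p\rceil+1.
\end{equation}

\subsection{Fourier analysis and linear decision trees}

For $f\colon\F_p^n\to\C$ write $f(z)=\sum_\xi\widehat f(\xi)\omega^{\xi\cdot z}$. Let
$s(f)$ be the number of nonzero coefficients and let
$\|\widehat f\|_1=\sum_\xi|\widehat f(\xi)|$. The matrix $(f(x+y))_{x,y}$ has rank $s(f)$.
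If $|f|\equiv1$, then $\|\widehat f\|_1\le\sqrt{s(f)}$.

Let $U$ be a subspace. The Fourier coefficients of $f$ restricted to a coset $h+U$ are
indexed by the cosets $\Gamma$ of $U^\perp$, and they equal
\begin{equation}\label{eq:restrict}
  \sum_{\xi\in\Gamma}\widehat f(\xi)\,\omega^{\xi\cdot h}.
\end{equation}
So restriction increases neither $s(f)$ nor $\|\widehat f\|_1$. We also use the bound
$d\le\log s(f)$ for a function $f\colon\F_2^n\to\{-1,1\}$ of $\F_2$-degree
$d\ge2$~\cite{BC99}.

A \emph{linear decision tree} over $\F_p$ queries a linear form at each internal node and
branches on its value. Let $\Dlin(g)$ be the least depth of such a tree computing $g$. For
$p=2$ this is a parity decision tree. The players can evaluate a linear form at $x+y$ by
exchanging two field elements. For $P(x,y)=g(x+y)$ we therefore have
\begin{equation}\label{eq:tree-to-cc}
  \Dcc(P)\le2\lceil\log p\rceil\,\Dlin(g).
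\end{equation}

\section{Hessian rank and proof of the main theorem}\label{sec:main}

Throughout this section $2\le d<p$ and $P\in\F_p[x,y]$ has degree at most $d$. The numbers
$r$ and $\rho$ are as in~\eqref{eq:rho}, and $R$ is the generic rank of $P_{xy}$.

\subsection{The mixed part at a base point}\label{sec:mixed}

Let $K$ be an extension of $\F_p$ and let $(x_0,y_0)$ be a point over $K$. The \emph{mixed
part} of $P$ at this point is
\begin{equation}\label{eq:mixed}
  Q(x,y)=P(x_0+x,y_0+y)-P(x_0+x,y_0)-P(x_0,y_0+y)+P(x_0,y_0).
\end{equation}
Every monomial of $Q$ has positive degree in both $x$ and $y$. The quadratic part of $Q$ is
$x^\T Hy$, where $H=P_{xy}(x_0,y_0)$. The matrix $Q_{xy}$ is a translate of $P_{xy}$, so
its generic rank is $R$.

Suppose that the base point is regular for $P_{xy}$. We can then change coordinates
linearly, separately in $x$ and in $y$, so that $x=(x',x'')$ and $y=(y',y'')$ with $x'$ and
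$y'$ of length $R$, and
\begin{equation}\label{eq:normal}
  Q=x'\cdot y'+N,\qquad N\in\mm^3.
\end{equation}

\subsection{Step 1: interpolation on a line}\label{sec:step1}

\begin{lemma}[Step 1]\label{lem:step1}
At every point over $\F_p$, the matrix $P_{xy}$ has rank at most $(d-1)\log_pr$.
\end{lemma}

\begin{proof}
Let $Q$ and $H$ be as above, for a base point over $\F_p$. The expression
$Q(\lambda x,\lambda y)/\lambda^2$ is a polynomial in $\lambda$ of degree at most $d-2$,
and its constant term is $x^\T Hy$. The elements $1,\dots,d-1$ of $\F_p$ are distinct and
nonzero. By Lagrange interpolation there are constants $c_\lambda\in\F_p$, independent of
$x$ and $y$, such that
\[
  x^\T Hy=\sum_{\lambda=1}^{d-1}c_\lambda\,Q(\lambda x,\lambda y).
\]
Thus $(\omega^{x^\T Hy})_{x,y}$ is the entrywise product of the $d-1$ matrices
$(\omega^{c_\lambda Q(\lambda x,\lambda y)})_{x,y}$. By~\eqref{eq:mixed}, each factor is
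obtained from $M_{c_\lambda P}$ by permuting and rescaling rows and columns. Its rank is at
most $r$ by~\eqref{eq:galois}. Rank is submultiplicative under entrywise products, and
$(\omega^{x^\T Hy})_{x,y}$ has rank $p^{\rank H}$. Hence $p^{\rank H}\le r^{d-1}$.
\end{proof}

\begin{corollary}\label{cor:step1}
We have $R\le d^2\log_pr$. If $p\ge2d$, then $R\le2d\log_pr$.
\end{corollary}

\begin{proof}
The entries of $P_{xy}$ have degree at most $d-2$. Lemmas~\ref{lem:compare}
and~\ref{lem:step1} give
\[
  R\le\frac{p}{p-d+2}\,(d-1)\log_pr.
\]
The fraction is at most $(d+1)/3$ for $p\ge d+1$, and at most $2$ for $p\ge2d$.
\end{proof}

\subsection{Step 2: a bound independent of the degree}\label{sec:step2}

\begin{lemma}[Step 2]\label{lem:step2}
If $R\ge1$, $j\ge1$ and $jd<p$, then $\binom{R+j-1}{j}\le\rho$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rho}, we may take $\phi$ to be the indicator of zero. Put $F=F_{P,\phi}$.
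The rank of $F$ over $\F_p$ is at most its real rank $\rho$. At all points over $\F_p$,
\[
  \bigl(P(x,y)-u-v\bigr)^j=\sum_{z\in\F_p}z^j\,F\bigl((x,u),(y,v+z)\bigr).
\]
The columns of the matrix of values of $(P-u-v)^j$ are therefore combinations of columns of
$F$, so this matrix has rank at most $\rho$ over $\F_p$.

The polynomial $(P-u-v)^j$ has degree less than $p$, and monomials of degree less than $p$
are linearly independent as functions. So its matrix of coefficients has the same rank as
its matrix of values. We obtain a polynomial identity
\[
  \bigl(P(x,y)-u-v\bigr)^j=\sum_{i=1}^{\rho}A_i(x,u)\,B_i(y,v).
\]
Choose a regular point $(x_0,y_0)$ over the algebraic closure of $\F_p$, and substitute
\[
  x\mapsto x_0+x,\quad u\mapsto P(x_0+x,y_0),\qquad
  y\mapsto y_0+y,\quad v\mapsto P(x_0,y_0+y)-P(x_0,y_0).
\]
This expresses $Q^j$ as a sum of $\rho$ products of a polynomial in $x$ and a polynomial in
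$y$. The part of $Q^j$ that has degree $j$ in $x$ and degree $j$ in $y$ is then also such a
sum.

Every monomial of $Q$ involves both $x$ and $y$. In the coordinates of~\eqref{eq:normal},
that part is therefore
\[
  (x'\cdot y')^j=\sum_{|\alpha|=j}\frac{j!}{\alpha!}\,(x')^\alpha(y')^\alpha .
\]
The multinomial coefficients are nonzero because $j<p$. The coefficient matrix is thus
diagonal with $\binom{R+j-1}{j}$ nonzero entries, and its rank is at most $\rho$.
\end{proof}

\begin{corollary}\label{cor:step2}
\leavevmode
\begin{enumerate}[label=(\alph*),itemsep=1pt]
  \item If $p>d(1+\log\rho)$, then $R\le1+\log\rho$, and in particular $dR<p$.
  \item If $p\ge(2d\log\rho)^2$, then $dR<p$ and $R\le3\log_p\rho$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both claims are clear for $R\le1$, since $\rho\ge p>d$. Let $R\ge2$ and put
$j=\lfloor(p-1)/d\rfloor$.

(a) The hypothesis gives $j\ge1+\lfloor\log\rho\rfloor>\log\rho$. By
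Lemma~\ref{lem:step2},
\[
  2^{\min(R-1,\,j)}\le\binom{R-1+j}{j}\le\rho.
\]
The minimum cannot be $j$, so $R-1\le\log\rho$.

(b) Since $\log\rho>1$, part (a) applies. Also $p\le(j+1)d\le2jd$. Hence
\[
  \rho\ge\binom{R-1+j}{R-1}\ge\Bigl(\frac j{R-1}\Bigr)^{R-1}
  \ge\Bigl(\frac p{2d\log\rho}\Bigr)^{R-1}\ge p^{(R-1)/2}.
\]
Thus $R\le1+2\log_p\rho\le3\log_p\rho$.
\end{proof}

\subsection{Step 3: a critical-value formula}\label{sec:step3}

Let $K$ have characteristic $p$ and let $R\ge1$. Let $Q\in K[x,y]$ have the
form~\eqref{eq:normal}, and suppose that $Q_{xy}$ has generic rank $R$. A vector $a$ or $b$
of length $R$ is padded with zeros when it appears as an argument. For example, $Q(a,y)$
means $Q((a,0),y)$. Define
\[
  \Phi(x,y;a,b)=Q(x,b)+Q(a,y)-Q(a,b).
\]
The equations $\Phi_b=0$ and $\Phi_a=0$ read
\begin{align}
  a&=x'+N_{y'}(x,b)-N_{y'}(a,b),\label{eq:a}\\
  b&=y'+N_{x'}(a,y)-N_{x'}(a,b).\label{eq:b}
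\end{align}
The protocol will rely on the fact that $y$ does not occur in~\eqref{eq:a} and $x$ does not
occur in~\eqref{eq:b}.

\begin{theorem}[Step 3]\label{thm:step3}
Equations~\eqref{eq:a} and~\eqref{eq:b} have a unique solution $(a,b)$ with entries in
$\mm\subset K[[x,y]]$. For this solution,
\[
  Q(x,y)\equiv\Phi(x,y;a,b)\pmod{\mm^{p+1}}.
\]
\end{theorem}

\begin{proof}
Every monomial of $N_{x'}$ and $N_{y'}$ has degree at least two. The degree-$k$ parts of
the right-hand sides of~\eqref{eq:a} and~\eqref{eq:b} therefore involve only the parts of
$a$ and $b$ of degree less than $k$. This gives existence and uniqueness by induction on
$k$. It also shows that $a\equiv x'$ and $b\equiv y'$ modulo $\mm^2$.

Put $G=\Phi(x,y;a,b)\in K[[x,y]]$. Then
\begin{equation}\label{eq:G-low}
  G\equiv x'\cdot b+a\cdot y'-a\cdot b\equiv x'\cdot y'\equiv Q\pmod{\mm^3}.
\end{equation}

\paragraph{Boundary values.}
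Set $x''=0$. Equation~\eqref{eq:a} becomes
\[
  a-x'=N_{y'}(x',b)-N_{y'}(a,b).
\]
The right-hand side is a combination of the entries of $a-x'$ with coefficients in $\mm$.
Comparing terms of lowest degree gives $a=x'$. Consequently
\[
  G=Q(x',b)+Q(x',y)-Q(x',b)=Q(x',y).
\]
So $G$ and $Q$ agree when $x''=0$. By symmetry they also agree when $y''=0$. It follows
that every monomial of $Q-G$ contains a variable from $x''$ and a variable from $y''$.

\paragraph{The differential equation.}
Since $\Phi_a$ and $\Phi_b$ vanish at $(a,b)$, the chain rule gives $G_x=Q_x(x,b)$.
Differentiating with respect to $y$, we get
\[
  G_{xy}=Q_{xy'}(x,b)\,\frac{\partial b}{\partial y}.
\]
This is the product of an $m\times R$ matrix and an $R\times n$ matrix, so its generic rank
is at most $R$.

Let $Z$ be either $Q$ or $G$. By~\eqref{eq:G-low}, the block $Z_{x'y'}$ is the identity
modulo $\mm$, and the blocks $Z_{x''y'}$ and $Z_{x'y''}$ have entries in $\mm$.
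Fact~\ref{fact:schur} yields
\begin{equation}\label{eq:pde}
  Z_{x''y''}=Z_{x''y'}\,(Z_{x'y'})^{-1}\,Z_{x'y''}.
\end{equation}

\paragraph{Uniqueness.}
Suppose that $Q-G\in\mm^e$ with $3\le e\le p$, and let $E$ be the part of $Q-G$ of degree
$e$. We show that $E=0$.

Each of the three factors on the right of~\eqref{eq:pde} changes by a matrix over
$\mm^{e-2}$ when $Q$ is replaced by $G$. The two outer factors have entries in $\mm$, so
the product changes by a matrix over $\mm^{e-1}$. Taking the part of degree $e-2$ on the
left gives $E_{x''y''}=0$.

Suppose that $E$ has a monomial with nonzero coefficient. It contains some $x''_i$ and some
$y''_j$, and both exponents lie between $1$ and $e-1<p$. This monomial survives
differentiation with respect to $x''_i$ and $y''_j$, and it cannot cancel against the
derivative of another monomial. This contradicts $E_{x''y''}=0$.

Hence $Q-G\in\mm^{e+1}$. The theorem follows by induction on $e$, starting
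from~\eqref{eq:G-low}.
\end{proof}

\subsection{Step 4: the protocol}\label{sec:step4}

\begin{proof}[Proof of Theorem~\ref{thm:hessian}]
Let $K$ be the smallest extension of $\F_p$ with more than $dR$ elements. Then
$|K|\le p(dR+1)$, and $P_{xy}$ has a regular point over $K$. Before seeing their inputs,
the players fix such a point and the coordinates of~\eqref{eq:normal}.

On input $(x,y)$, let $\hat x$ and $\hat y$ be the vectors $x-x_0$ and $y-y_0$ in the new
coordinates. Alice knows $\hat x$ and Bob knows $\hat y$. By~\eqref{eq:mixed},
\begin{equation}\label{eq:P-from-Q}
  P(x,y)=Q(\hat x,\hat y)+P(x,y_0)+P(x_0,y)-P(x_0,y_0).
\end{equation}
If $R=0$, then $Q_{xy}=0$. Since $d<p$ and every monomial of $Q$ is mixed, this forces
$Q=0$, and two messages suffice. Assume from now on that $R\ge1$.

\paragraph{Computing the critical point.}
Substitute $(t\hat x,t\hat y)$ for the variables in Theorem~\ref{thm:step3}, where $t$ is
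an indeterminate. The critical point becomes a pair of series
\[
  a(t)=\sum_{k\ge1}a_kt^k,\qquad b(t)=\sum_{k\ge1}b_kt^k,\qquad a_k,b_k\in K^R.
\]
By~\eqref{eq:a}, the vector $a_k$ is determined by $\hat x$ and the vectors $a_i,b_i$ with
$i<k$. By~\eqref{eq:b}, the vector $b_k$ is determined by $\hat y$ and the same earlier
vectors.

Let $\ell=\lfloor d/2\rfloor$. For $k=1,\dots,\ell$, Alice sends $a_k$ and Bob sends $b_k$.
Both players then know
\[
  \bar a=\sum_{k\le\ell}a_kt^k\qquad\text{and}\qquad\bar b=\sum_{k\le\ell}b_kt^k.
\]

\paragraph{Computing the value.}
Expand the polynomial $\Phi(t\hat x,t\hat y;\cdot,\cdot)$ around $(a(t),b(t))$. Its linear
term vanishes, and $(\bar a,\bar b)$ differs from $(a(t),b(t))$ by a multiple of
$t^{\ell+1}$. So replacing $(a(t),b(t))$ by $(\bar a,\bar b)$ changes $\Phi$ by a multiple
of $t^{2\ell+2}$. Since $2\ell+2\ge d+1$ and $p+1\ge d+1$, Theorem~\ref{thm:step3} gives
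\[
  Q(t\hat x,t\hat y)\equiv Q(t\hat x,\bar b)+Q(\bar a,t\hat y)-Q(\bar a,\bar b)
  \pmod{t^{d+1}}.
\]
For a polynomial $w(t)$, let $\sigma(w)$ be the sum of its coefficients of degree at most
$d$. The left-hand side above has degree at most $d$ in $t$, and therefore
\[
  Q(\hat x,\hat y)=\sigma\bigl(Q(t\hat x,\bar b)\bigr)
  +\sigma\bigl(Q(\bar a,t\hat y)\bigr)-\sigma\bigl(Q(\bar a,\bar b)\bigr).
\]
Alice sends the single element $\sigma(Q(t\hat x,\bar b))+P(x,y_0)$. Bob knows all the
other terms of~\eqref{eq:P-from-Q}, and he announces $P(x,y)$. In total the players send
$2\ell R+2\le dR+2$ elements of $K$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that $\rho\ge p\ge3$ and $\rho\ge r$. Corollary~\ref{cor:step1} and the inequality
$d<p$ give
\[
  dR+2=O(d^3\log_p\rho),\qquad\log\bigl(p(dR+1)\bigr)=O(\log p+\log\log\rho).
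\]
By Theorem~\ref{thm:hessian} and~\eqref{eq:F-from-P},
\[
  \Dcc(F)=O\bigl(d^3\log_p\rho\,(\log p+\log\log\rho)\bigr)
  =O(d^3\log\rho\,\log\log\rho).
\]
If $p\ge2d$, the second bound of Corollary~\ref{cor:step1} saves a factor of $d$.

If $p\ge(2d\log\rho)^2$, then Corollary~\ref{cor:step2} gives $dR+1\le p$ and
$R\le3\log_p\rho$. The cost is then $O(d\log_p\rho\cdot\log p)=O(d\log\rho)$.
\end{proof}

\begin{remark}
In the last case the Hessian determines the communication complexity up to a factor of
$O(d)$:
\[
  \tfrac13R\log p\le\log\rho\le\Dcc(F)=O\bigl((dR+1)\log p\bigr).
\]
\end{remark}

\section{Decision trees for sum functions and $\mathrm{XOR}$ functions}\label{sec:trees}

If $P(x,y)=g(x+y)$, then $P_{xy}$ is the ordinary Hessian $H_g$ evaluated at $x+y$. Thus
$R$ is the generic rank of $H_g$, and $r=s(\omega^g)$. The generic rank of the Hessian
cannot increase when $g$ is restricted to an affine subspace, because the Hessian of
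$w\mapsto g(h+Cw)$ is $C^\T H_g(h+Cw)C$.

\subsection{The kernel of the Hessian}

The following lemma holds in every characteristic. It is a version for Hessians of the
vanishing identity in Step~3 of~\cite{Zha26}.

\begin{lemma}\label{lem:flat}
Let $g\in K[z_1,\dots,z_n]$, let $h\in K^n$ be a regular point of $H_g$, and let
$U=\ker H_g(h)$. Then
\[
  \partial_v\partial_{u_1}\cdots\partial_{u_k}g(h)=0
  \qquad\text{for all }k\ge1,\ v\in K^n,\ u_1,\dots,u_k\in U.
\]
\end{lemma}

\begin{proof}
If $H_g=0$ there is nothing to prove. Otherwise let $w_1,\dots,w_R$ be a basis of a
complement of $U$. Put $A=(\partial_{w_i}\partial_{w_j}g)_{i,j}$, and for $u\in U$ let
$B_u$ be the column vector $(\partial_{w_i}\partial_ug)_i$. The matrix $A(h)$ is
invertible, since $U$ is the radical of the symmetric matrix $H_g(h)$. By
Fact~\ref{fact:schur},
\begin{equation}\label{eq:schur-sym}
  \partial_{u_1}\partial_{u_2}g=B_{u_1}^\T A^{-1}B_{u_2}\qquad(u_1,u_2\in U),
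\end{equation}
as rational functions that are defined at $h$.

We use induction on $k$. The case $k=1$ is the definition of $U$. For $k\ge2$, apply
$\partial_v\partial_{u_3}\cdots\partial_{u_k}$ to~\eqref{eq:schur-sym} and evaluate at $h$.
In each term of the Leibniz expansion, at least one of $B_{u_1}$ and $B_{u_2}$ does not
receive $\partial_v$. Each entry of that factor is a derivative of $g$ along one $w_i$ and
between $1$ and $k-1$ vectors of $U$. It vanishes at $h$ by the induction hypothesis.
\end{proof}

\begin{corollary}\label{cor:flat}
In the setting of Lemma~\ref{lem:flat}, let $U_0$ be one of the following subspaces:
\begin{enumerate}[label=(\alph*),itemsep=1pt]
  \item $U_0=U$, if $K$ has characteristic $p>\deg g$;
  \item $U_0=\bigoplus_i(U\cap V_i)$, if $g$ is multi-affine in the blocks $V_1,\dots,V_d$.
\end{enumerate}
Then the restriction of $g$ to $h+U_0$ has degree at most one. If $\deg g\ge2$, the
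top-degree part of $g$ restricts to the zero polynomial on $U_0$.
\end{corollary}

\begin{proof}
In case (a), Taylor's formula reads $g(h+u)=\sum_{k\le\deg g}\partial_u^kg(h)/k!$. In case
(b), for $u_i\in U\cap V_i$, we have
\[
  g(h+u_1+\dots+u_d)=\sum_{I\subseteq\{1,\dots,d\}}
  \Bigl(\prod_{i\in I}\partial_{u_i}\Bigr)g(h).
\]
In both formulas Lemma~\ref{lem:flat} removes every term of order at least two. The last
assertion holds because the part of $g(h+u)$ of degree $\deg g$ in $u$ is the top-degree
part of $g$.
\end{proof}

\subsection{Descent to the base field}

A regular point need not exist over a small field. One always exists over the rational
function field $\F(z)$, namely the point $z$ itself. We return to $\F$ by specialisation,
as in Step~4 of~\cite{Zha26}.

\begin{lemma}\label{lem:descent}
Let $T$ be a polynomial over a field $\F$ on $\F^{n_1}\oplus\dots\oplus\F^{n_k}$, and let
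$K=\F(z_1,\dots,z_N)$. Suppose that $T$ restricts to the zero polynomial on
$U_1\oplus\dots\oplus U_k$, where $U_i\le K^{n_i}$. Then there are subspaces
$U_i'\le\F^{n_i}$ with $\dim_\F U_i'=\dim_KU_i$ such that $T$ restricts to the zero
polynomial on $U_1'\oplus\dots\oplus U_k'$.
\end{lemma}

\begin{proof}
It suffices to remove one indeterminate, so let $K=E(z)$ with $\F\subseteq E$. Let
$\mathcal O$ be the localisation of $E[z]$ at the ideal $(z)$. This is a principal ideal
domain. The quotient of $\mathcal O^{n_i}$ by $U_i\cap\mathcal O^{n_i}$ is torsion-free, so
$U_i\cap\mathcal O^{n_i}$ is a direct summand of rank $\dim_KU_i$.

Let $\Lambda_i$ be a matrix whose columns are a basis of this summand. These columns extend
to a basis of $\mathcal O^{n_i}$, so they remain independent at $z=0$. Now set $z=0$ in the
polynomial identity $T(\Lambda_1w_1,\dots,\Lambda_kw_k)=0$. The column spaces of the
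matrices $\Lambda_i|_{z=0}$ are the required subspaces over $E$.
\end{proof}

\subsection{Sum functions}

\begin{proposition}\label{prop:trees}
Let $2\le d<p$ and let $g\in\F_p[z]$ have degree at most $d$. Let $R$ be the generic rank
of $H_g$ and let $r=s(\omega^g)$.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
  \item $\Dlin(g)\le1+(d-1)R$.
  \item If $dR<p$, then $\Dlin(g)\le1+R\lceil\log r\rceil$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose that $\deg g\ge2$. Apply Corollary~\ref{cor:flat}(a) at the point $z$ over
$\F_p(z)$, and then apply Lemma~\ref{lem:descent}. We obtain a subspace $U'$ over $\F_p$,
of codimension $R$, on which the top-degree part of $g$ vanishes identically.

Query a basis of its annihilator. On every coset of $U'$ the degree is smaller and the
Hessian has generic rank at most $R$. After at most $d-1$ rounds the polynomial is affine,
and one more query determines its value.

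(b) Since $dR<p$, the matrix $H_g$ has a regular point $h$ over $\F_p$. Let
$U=\ker H_g(h)$ and $f=\omega^g$. By Corollary~\ref{cor:flat}(a), the restriction of $f$ to
$h+U$ is a multiple of a character. So exactly one of the sums~\eqref{eq:restrict} is
nonzero.

Every other coset of $U^\perp$ that meets the support of $\widehat f$ must therefore
contain at least two of its elements. Hence the support meets at most $1+(r-1)/2$ cosets of
$U^\perp$. By~\eqref{eq:restrict} again, the restriction of $f$ to any coset of $U$ has
sparsity $r'$ with $r'-1\le(r-1)/2$.

Query a basis of $U^\perp$, which takes $R$ queries, and repeat on the resulting coset. The
hypotheses are inherited by the restriction. After $\lceil\log r\rceil$ rounds the sparsity
is one, so the restriction of $g$ is an affine function. One further query determines it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
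Write $P(x,y)=g(x+y)$. We convert decision trees into protocols by~\eqref{eq:tree-to-cc}
and~\eqref{eq:F-from-P}.

Suppose first that $p>d(1+\log\rho)$. Corollary~\ref{cor:step2}(a) gives $R\le1+\log\rho$
and $dR<p$. By Proposition~\ref{prop:trees}(b),
\[
  \Dcc(F)=O\bigl((R+1)\log\rho\,\log p\bigr)=O(\log^3\rho).
\]
This proves (a) and (b) in the present case. Under the hypothesis of (c) we have
$R\le3\log_p\rho$, and the same expression is $O(\log^2\rho)$.

Suppose next that $p\le d(1+\log\rho)$. If $d\le\sqrt p$, then $d\le1+\log\rho$ and
$p\ge2d$. Proposition~\ref{prop:trees}(a) and Corollary~\ref{cor:step1} give
\[
  \Dcc(F)=O(d^2\log\rho)=O(\log^3\rho).
\]
If $d\le p^{1-\eps}$, then $p^\eps\le1+\log\rho$, so $d\le(1+\log\rho)^{1/\eps}$. The same
two results give $\Dcc(F)=O(d^3\log\rho)$, which proves (b).
\end{proof}

\subsection{Traces of multi-affine polynomials}

\begin{proof}[Proof of Theorem~\ref{thm:xor}]
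Let $V_1,\dots,V_d$ be the blocks, and put
\[
  L=\log\|\widehat f\|_1,\qquad\kappa=\Bigl(\frac q{q-1}\Bigr)^{d-2}.
\]
Let $H_{ij}$ be the block of the Hessian of $P$ with rows in $V_i$ and columns in $V_j$.
The diagonal blocks are zero.

\paragraph{Ranks of the blocks.}
Fix $i\ne j$ and a point $z$ over $\F_q$. For $x\in V_i$ and $y\in V_j$, the polynomial
$P(z+x+y)$ is the sum of $x^\T H_{ij}(z)y$ and an affine function. Up to a sign and a
character, the restriction of $f$ to $z+V_i+V_j$ is therefore the inner-product function on
$k\cdot\rank H_{ij}(z)$ pairs of bits. Its spectral norm is $2^{k\cdot\rank H_{ij}(z)}$.
Hence $\rank H_{ij}(z)\le L/k$.

The entries of $H_{ij}$ depend only on the other $d-2$ blocks, and they are affine in each.
Apply Lemma~\ref{lem:compare} to one block at a time, with $e=1$ and $S=\F_q$, working over
the field of rational functions in the blocks not yet treated. Each application loses a
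factor of at most $q/(q-1)$. So the generic rank of $H_{ij}$ is at most $\kappa L/k$.

\paragraph{Lowering the degree.}
Suppose that $\deg P\ge2$. Let $U$ be the kernel of the Hessian at the point $z$ over
$\F_q(z)$. Its intersection with the $i$-th block is the common kernel of the $d-1$
matrices $H_{ji}$, $j\ne i$. This intersection has codimension at most $(d-1)\kappa L/k$ in
the block.

Corollary~\ref{cor:flat}(b) and Lemma~\ref{lem:descent} give subspaces $U_i'\le V_i$ over
$\F_q$ such that the top-degree part of $P$ vanishes identically on
$U'=\bigoplus_iU_i'$. The codimension of $U'$ is at most $d(d-1)\kappa L/k$. An
$\F_q$-linear form is determined by $k$ parities, so at most $d(d-1)\kappa L$ parity
queries identify the coset of $U'$ that contains the input.

On that coset $P$ is again multi-affine in $d$ blocks, its degree is smaller, and the
spectral norm has not increased. After at most $d-1$ rounds $P$ is affine, and one more
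parity determines $f$. Thus $\Dxor(f)\le1+d(d-1)^2\kappa L$.

\paragraph{The case $\deg P=d\le q$.}
Here $\kappa\le(1+\frac1{d-1})^{d-2}<3$. The $d$-fold finite difference of $\Tr P$ along
$u_1\in V_1,\dots,u_d\in V_d$ is the trace of the $d$-linear part of $P$ at
$(u_1,\dots,u_d)$. It equals $1$ for a suitable choice of these vectors. So $f$ has
$\F_2$-degree $d$, and $d\le\log s(f)$. Together with $L\le\frac12\log s(f)$, this gives
the last assertion.
\end{proof}

\subsection{Range of applicability}\label{sec:range}

The assumption $p>d$ enters the main theorem in two essential ways. Step~1 needs $d-1$
distinct nonzero points on a line. In Step~3, second derivatives cannot detect a monomial
such as $x^py$, so the critical-value formula is proved only up to order $p$. For a general
polynomial over $\F_2$, neither step reaches the degree of the polynomial.

Theorem~\ref{thm:xor} avoids these obstacles because a multi-affine polynomial is bilinear
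on each pair of blocks, up to affine terms, and contains no squares. Its remaining loss
$(q/(q-1))^{d-2}$ comes from the rank comparison. For $q=2$ the bound is
$1+d^32^{d-2}\log\|\widehat f\|_1$. This has the base $2$ asked for in~\cite{Zha26}, but
only for multi-affine polynomials.

\section{Concluding remarks}

When the characteristic exceeds the degree, the mixed Hessian links the two sides of the
log-rank conjecture. A small matrix rank forces the Hessian to have small rank, and a
Hessian of small rank yields a short protocol through the critical-value formula. Both
implications lose only a polynomial in $d$. For sum functions of degree at most
$p^{1-\eps}$, the dependence on $d$ disappears from the final bound.

We leave three questions. First, does Theorem~\ref{thm:sum} extend to polynomials that are
not sum functions? Corollary~\ref{cor:step2} already bounds their Hessian rank
independently of $d$, so the task is to remove the factor $d$ from
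Theorem~\ref{thm:hessian}. Second, is there a similar theorem for the matrix of the
condition $P(x,y)=0$, without the variables $u$ and $v$? Third, can the exponential
dependence on $d$ be removed for arbitrary polynomials over $\F_2$? For sum functions, this
last question contains the log-rank conjecture for $\mathrm{XOR}$ functions.

\begin{thebibliography}{TWXZ13}

\bibitem[Abe80]{Abe80}
H.~Abelson.
Lower bounds on information transfer in distributed computations.
\emph{J. ACM}, 27(2), 1980.

\bibitem[BC99]{BC99}
A.~Bernasconi and B.~Codenotti.
Spectral analysis of Boolean functions as a graph eigenvalue problem.
\emph{IEEE Trans. Comput.}, 48(3), 1999.

\bibitem[BF90]{BF90}
D.~Beaver and J.~Feigenbaum.
Hiding instances in multioracle queries.
In \emph{STACS}, 1990.

\bibitem[CRS08]{CRS08}
C.~Ciliberto, F.~Russo and A.~Simis.
Homaloidal hypersurfaces and hypersurfaces with vanishing Hessian.
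\emph{Adv. Math.}, 218, 2008.

\bibitem[DKSS13]{DKSS13}
Z.~Dvir, S.~Kopparty, S.~Saraf and M.~Sudan.
Extensions to the method of multiplicities, with applications to Kakeya sets and mergers.
\emph{SIAM J. Comput.}, 42(6), 2013.

\bibitem[HHL18]{HHL18}
H.~Hatami, K.~Hosseini and S.~Lovett.
Structure of protocols for XOR functions.
\emph{SIAM J. Comput.}, 47(1), 2018.

\bibitem[Kal89]{Kal89}
E.~Kaltofen.
Factorization of polynomials given by straight-line programs.
In \emph{Randomness and Computation}, Advances in Computing Research~5, 1989.

\bibitem[Lov16]{Lov16}
S.~Lovett.
Communication is bounded by root of rank.
\emph{J. ACM}, 63(1), 2016.

\bibitem[LS88]{LS88}
L.~Lov\'asz and M.~Saks.
Lattices, M\"obius functions and communication complexity.
In \emph{FOCS}, 1988.

\bibitem[LT93]{LT93}
Z.-Q.~Luo and J.~N.~Tsitsiklis.
On the communication complexity of distributed algebraic computation.
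\emph{J. ACM}, 40(5), 1993.

\bibitem[MS82]{MS82}
K.~Mehlhorn and E.~M.~Schmidt.
Las Vegas is better than determinism in VLSI and distributed computing.
In \emph{STOC}, 1982.

\bibitem[MZ26]{MZ26}
G.~Moshkovitz and D.~G.~Zhu.
Schur complements for tensors and multilinear commutative rank.
arXiv:2603.11038, 2026.

\bibitem[Pab26]{Pab26}
C.~Pabbaraju.
Optimal unambiguous DNFs and Alon--Saks--Seymour.
arXiv:2608.02533, 2026.

\bibitem[ST25]{ST}
B.~Sudakov and I.~Tomon.
Matrix discrepancy and the log-rank conjecture.
\emph{Math. Program.}, 2025.

\bibitem[Str73]{Str73}
V.~Strassen.
Vermeidung von Divisionen.
\emph{J. Reine Angew. Math.}, 264, 1973.

\bibitem[TWXZ13]{TWXZ13}
H.~Y.~Tsang, C.~H.~Wong, N.~Xie and S.~Zhang.
Fourier sparsity, spectral norm, and the log-rank conjecture.
In \emph{FOCS}, 2013.

\bibitem[Zha14]{Zha14}
S.~Zhang.
Efficient quantum protocols for XOR functions.
In \emph{SODA}, 2014.

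\bibitem[Zha26]{Zha26}
S.~Zhang.
Parity decision trees of depth $O(4^d\log\|\widehat f\|_1)$ for Boolean functions $f$ of
$\F_2$-degree $d$.
arXiv:2611.03452, 2026.

\end{thebibliography}

\end{document}
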